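\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\im}{Im}
\newcommand\R{\mathbb R}
\newcommand\N{\mathbb N}
\newcommand\Z{\mathbb Z}
\newcommand\C{\mathbb C}
\renewcommand\P{\mathbb P}
\newcommand\E{\mathbb E}
\newcommand\I{\mathcal I}
\newcommand\D{\mathcal D}
\newcommand\M{\mathcal M}
\newcommand\CL{\Xi^{\mathrm{CL}}}
\newcommand\eps{\varepsilon}
\newcommand\di{\,\mathrm d}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\scal}[1]{\langle #1\rangle}

\begin{document}

\title{A dichotomy for the Fermi projection of random Schr\"odinger operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
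\maketitle

\begin{abstract}
We consider Anderson-type random Schr\"odinger operators, on the lattice or in the continuum, with or without a magnetic field. In dimensions $d\le3$, under a regularity condition on the disorder, we prove that the Fermi projection $P$ at any given energy obeys a dichotomy. Either the energy is in the region of complete localization, or
\[
\sum_{|x|\le R}|x|^d\,\E\norm{\chi_xP\chi_0}_2^2\ge c\log R\quad\text{for all large $R$},
\]
where $c>0$ depends only on the dimension and on a regularity exponent. In two dimensions it follows that the localization condition used in the theory of the quantum Hall effect, imposed at a single energy, is equivalent to complete localization. In every dimension, and without the regularity condition, we prove that finiteness of the $d$-th moment characterizes complete localization at almost every energy.
\end{abstract}

\section{Introduction}

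We compare two definitions of an insulator for a class of random operators containing the Anderson model, its continuum analogue, and random Landau Hamiltonians.

The first definition is dynamical. The \emph{region of complete localization} $\CL$ is the set of energies at which the multiscale analysis \cite{FS,DK,GK1} can be carried out. Germinet and Klein \cite{GK2} proved that it coincides with the region of strong dynamical localization.

The second goes back to Kohn \cite{Ko} and refers only to the ground state of the Fermi gas, that is, to the Fermi projection $P_\omega^{(E)}=\chi_{]-\infty,E]}(H_\omega)$. Its usual form is
\begin{equation}\label{BES}
\sum_{x\in\Z^d}|x|^2\,\E\norm{\chi_xP_\omega^{(E)}\chi_0}_2^2<\infty .
\end{equation}
For $d=2$ this is the Sobolev condition under which Bellissard, van Elst and Schulz-Baldes \cite{BES} proved that the Hall conductance is quantized. In the physics literature it appears as the finiteness of the quantum metric, or of the Resta--Sorella localization length \cite{RS,ORS}.

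Complete localization implies fast decay of the Fermi projection \cite{AG,GK3}. The closest earlier result in the other direction is \cite[Theorem~3]{GK3}: if the Fermi projections decay like a high enough power throughout an open interval, then the interval lies in $\CL$. Its proof passes through transport exponents, and for random Landau Hamiltonians it requires a moment of order larger than $30$ (see \cite[Section~3]{GKS}). As far as we know, no converse was available for a single Fermi energy, or under condition \eqref{BES}. This left room for an intermediate phase, with a Fermi projection of power-law decay and a quantized Hall conductance, but without dynamical localization.

We prove that for $d\le 3$ and regular disorder
\begin{equation}\label{main}
E\in\CL\quad\Longleftrightarrow\quad\sum_{x\in\Z^d}|x|^d\,\E\norm{\chi_xP_\omega^{(E)}\chi_0}_2^2<\infty
\end{equation}
at every energy, and that outside $\CL$ the sum diverges at least logarithmically (Theorem~\ref{thmsingle}). In two dimensions \eqref{BES} is therefore equivalent to complete localization. In particular, if it holds at one energy then it holds at all nearby energies. For arbitrary $d$, and with no assumption beyond those of the multiscale analysis, we prove \eqref{main} for almost every $E$ (Theorem~\ref{thmall}).

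The power in \eqref{main} is the one suggested by the scaling theory of the transition \cite{W1,CD}. At a mobility edge the probability of moving from $0$ to $x$ in time $t$ is expected to have the form $p_t(x)=t^{-1}f(|x|^d/t)$. Heuristically this gives $\E\norm{\chi_xP_\omega^{(E)}\chi_0}_2^2\approx\int p_t(x)t^{-2}\di t\approx|x|^{-2d}$, and hence exactly a logarithmic divergence. Theorem~\ref{thmsingle} establishes the lower bound in this prediction, averaged over scales. We do not prove the upper bound.

The usual finite volume criteria lose a power of the length scale, so they cannot be applied directly under a scale invariant hypothesis. We first run a different multiscale analysis, in which the length $L$ increases while an energy resolution $\eta$ decreases. The quantity carried from scale to scale is a bound of order $\eta$ on the current through a shell. Whenever the Fermi projection is small across the shell, $\eta$ can be divided by a large constant. Eventually $\eta$ falls below a high inverse power of $L$, and the criterion of \cite{GK1} applies.

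The parameter $\eta$ plays the role of the Thouless energy \cite{ET}, and our current bound is analogous to the cutoff Sobolev inequalities for diffusions \cite{BB}. The probabilistic recursion is the classical one \cite{Sp,DK}. To work at a single energy we use two further known ideas. One is the square root gain in decay estimates at a spectral edge \cite{DMS,BCH}. The other is that a shift of energy can be traded for a shift of the random variables \cite{W2}, at a cost computed as in \cite{CCFS}. The localization dichotomy for Wannier functions \cite{MPPT,LS,Bo} is a different statement: it assumes a spectral gap and concerns bases for the range of the Fermi projection.

Section~\ref{secmodel} describes the operators, and Section~\ref{secthm} contains the results. The current bounds are introduced in Section~\ref{secbar} and propagated in Section~\ref{secmsa}. We prove Theorem~\ref{thmsingle} and its corollaries in Section~\ref{secsingle}, and Theorem~\ref{thmall} in Section~\ref{secall}.

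\smallskip
{\sf Notation:} Distances in $\R^d$ are measured in the sup norm $|\cdot|$. We write
\[
B_r(x)=\{y\in\R^d:|y-x|<r\},\qquad B_r=B_r(0),\qquad A_L=B_{4L}\setminus B_{3L},
\]
and $\Lambda_L=B_{L/2}$. For a Borel set $U\subset\R^d$ we put
\[
\partial_rU=\{y\in\R^d:\dist(y,U)<r\text{ and }\dist(y,U^c)<r\}.
\]
The operator $\chi_U$ is multiplication by the characteristic function of $U$ (of $U\cap\Z^d$ on the lattice), and $\chi_x=\chi_{B_{1/2}(x)}$. The operator norm is $\norm\cdot$ and the Hilbert--Schmidt norm is $\norm\cdot_2$. Inner products are linear in the second argument.

\section{The operators and their region of complete localization}\label{secmodel}

We study
\begin{equation}
H_\omega=H_0+\sum_{j\in\Z^d}\omega_j\,u(\cdot-j),
\end{equation}
where the $\omega_j$ are bounded, independent and identically distributed, in one of two settings.
\begin{itemize}
\item \emph{Lattice.} $H_0$ is a bounded self-adjoint operator on $\ell^2(\Z^d;\C^\nu)$ whose matrix elements vanish for $|x-y|>1$, and $u=\chi_0$.
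\item \emph{Continuum.} $H_0=(-i\nabla-\mathbf A)^2+V_{\rm per}$ on $\mathrm L^2(\R^d)$, with a constant (possibly zero) magnetic field and a bounded $\Z^d$-periodic potential $V_{\rm per}$. The function $u\ge0$ is bounded and compactly supported.
\end{itemize}
In both cases $H_0$ is assumed to commute with the translations, or magnetic translations, by $\Z^d$. All the $H_\omega$ have the same domain $\D$. We fix $r_u\ge1$ such that $u$ vanishes outside $B_{r_u}$.

Let $H_{\omega,L}$ be one of the usual finite volume operators for the box $\Lambda_L$ (see \cite{Kl,GKS}), with $L$ ranging over the multiples of a fixed number. It acts as $H_\omega$ in $\Lambda_L$, except within a bounded distance of the boundary. \emph{We assume the standard hypotheses of the multiscale analysis, as listed in \cite[Section~2]{GK3}, in an open interval $\I$.} For the operators above, the substantial one is the Wegner estimate: for $E\in\I$, $0<\eta\le1$ and large $L$,
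\begin{equation}\label{wegner}
\P\{\dist(\sigma(H_{\omega,L}),E)\le\eta\}\le C_E\,\eta L^{2d}.
\end{equation}
For the Anderson model, continuum Anderson Hamiltonians and random Landau Hamiltonians it holds at all energies when $\omega_0$ has a bounded density \cite{W2,CHK,GKS}.

The region of complete localization $\CL\subset\I$ is the open set on which the conclusions of the bootstrap multiscale analysis hold \cite[Section~2]{GK3}. It includes the spectral gaps in $\I$. In $\CL$ the spectrum is almost surely pure point, with exponentially decaying eigenfunctions, and there is strong dynamical localization \cite{GK1}. Our proofs use only the following two facts about $\CL$. Here $\Gamma_L$ is the characteristic function of the boundary belt of $\Lambda_L$.

\smallskip
\noindent\textbf{(MSA)} (\cite[Theorem~3.4]{GK1}, \cite[Theorem~4.2]{GK2}.) \emph{If $E\in\I$ and}
\[
\limsup_{L\to\infty}\P\big\{E\notin\sigma(H_{\omega,L})\text{ and }\norm{\Gamma_L(H_{\omega,L}-E)^{-1}\chi_{\Lambda_{L/3}}}\le L^{-2d-1}\big\}=1,
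\]
\emph{then $E\in\CL$.}

\smallskip
\noindent\textbf{(DFP)} (\cite[Theorem~3]{GK3}.) \emph{If $E\in\CL$ and $0<\zeta<1$, then}
\begin{equation}\label{dfp}
\E\norm{\chi_xP_\omega^{(E)}\chi_0}_2^2\le C_{E,\zeta}\,\mathrm e^{-|x|^\zeta}\quad\text{for all }x\in\Z^d.
\end{equation}

\section{Main theorems and their corollaries}\label{secthm}

We measure the decay of the Fermi projection by
\begin{align}
F_E(L)&=\E\norm{\chi_{B_{2L}}P_\omega^{(E)}\chi_{A_L}},\qquad L\in\N,\\
\M_E(R)&=\sum_{x\in\Z^d,\ |x|\le R}|x|^d\,\E\norm{\chi_xP_\omega^{(E)}\chi_0}_2^2,\qquad R\in[1,\infty].
\end{align}
Note that $F_E(L)\le1$. Bounding the operator norm by the Hilbert--Schmidt norm, splitting into unit cubes and using covariance, we get
\begin{equation}\label{FM}
F_E(L)^2\le5^d\sum_{L\le|x|\le6L}|x|^d\,\E\norm{\chi_xP_\omega^{(E)}\chi_0}_2^2.
\end{equation}

The first theorem requires a regularity condition on the disorder.

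\smallskip
\noindent\textbf{(R)} \emph{We have $\sum_ju(\cdot-j)=1$, and $\omega_0$ has a density $\rho$ such that, for some $\beta>d/2$,}
\begin{equation}\label{hell}
\int\big|\sqrt{\rho(v+t)}-\sqrt{\rho(v)}\big|^2\di v\le C_\rho|t|^\beta\quad\text{for all }t\in\R.
\end{equation}
The condition on $u$ is automatic on the lattice. Every compactly supported $C^2$ density satisfies \eqref{hell} with $\beta=2$, because its square root is Lipschitz. No density satisfies it with $\beta>2$, so (R) forces $d\le3$.

\begin{theorem}\label{thmsingle}
Assume \textup{(R)}. There are $\eps,c>0$, depending only on $d$ and $\beta$, such that for every $E\in\I$ exactly one of the following holds.
\begin{itemize}
\item[\textup{(i)}] $E\in\CL$, and the Fermi projection satisfies \eqref{dfp} for all $\zeta\in\,]0,1[$.
\item[\textup{(ii)}] $E\notin\CL$, and
\begin{equation}\label{lower}
\limsup_{L\to\infty}F_E(L)\ge\eps,\qquad\liminf_{R\to\infty}\frac{\M_E(R)}{\log R}\ge c.
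\end{equation}
\end{itemize}
In particular, the conditions $E\in\CL$, $\M_E(\infty)<\infty$ and $\lim_{L\to\infty}F_E(L)=0$ are equivalent.
\end{theorem}

Since $F_E\le1$, the first bound in \eqref{lower} is optimal up to the value of $\eps$.

\begin{corollary}\label{corBES}
Let $d=2$ and assume \textup{(R)}. The set of $E\in\I$ satisfying \eqref{BES} equals $\CL$. Hence it is open, and \eqref{BES} at one energy implies pure point spectrum and strong dynamical localization in a neighborhood of that energy.
\end{corollary}

\begin{corollary}\label{corLandau}
Let $H_\omega$ be a random Landau Hamiltonian as in \cite{GKS} that satisfies \textup{(R)}. If \eqref{BES} holds at $E$, the Hall conductance is constant near $E$. At every other energy, and in particular at every dynamical mobility edge, \eqref{lower} holds. If the Landau bands are disjoint, each of them contains an energy at which \eqref{lower} holds.
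\end{corollary}

\begin{remark}
For disjoint bounded sets $X$ and $Y$, the numbers of particles in $X$ and in $Y$ have covariance $-\norm{\chi_XP_\omega^{(E)}\chi_Y}_2^2$ in the ground state of the Fermi gas. Thus, under (R), $E\in\CL$ if and only if the expected covariance of the particle numbers in $B_{2L}$ and $A_L$ tends to zero.
\end{remark}

The second theorem holds in every dimension and does not assume (R). It covers, for example, uniformly distributed $\omega_j$ and single site potentials of small support.

\begin{theorem}\label{thmall}
There is $\eps_d>0$, depending only on $d$, with the following properties.
\begin{itemize}
\item[\textup{(i)}] An open interval $I\subset\I$ is contained in $\CL$ if
\[
\limsup_{L\to\infty}\,\sup_{E\in I}F_E(L)<\eps_d .
\]
\item[\textup{(ii)}] For Lebesgue almost every $E\in\I\setminus\CL$ we have $\limsup_{L\to\infty}F_E(L)\ge\eps_d$.
\end{itemize}
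In particular, \eqref{main} holds for almost every $E\in\I$.
\end{theorem}

We do not know whether \eqref{main} holds at every energy when $d\ge4$, or for the uniform distribution when $d\ge2$.

\section{Barriers}\label{secbar}

From now on we fix $E\in\I$ and write $h=H_\omega-E$. For $\eta>0$, a Borel set $S$ and $\psi\in\D$, let
\begin{equation}
\norm\psi_{\eta,S}=\big(\norm{\chi_S\psi}^2+\eta^{-2}\norm{\chi_Sh\psi}^2\big)^{1/2}.
\end{equation}
This seminorm increases with $S$ and decreases with $\eta$. For a bounded real function $\theta$ and $\phi,\psi\in\D$, set
\begin{equation}
J_\theta(\phi,\psi)=\scal{h\phi,\theta\psi}-\scal{\phi,\theta h\psi},\qquad J_U=J_{\chi_U}.
\end{equation}
By Green's formula, $J_U$ is the current through the boundary of $U$. The Cauchy--Schwarz inequality gives
\begin{equation}\label{CS}
|J_\theta(\phi,\psi)|\le\eta\norm\phi_{\eta,S}\norm\psi_{\eta,S}\qquad\text{if }|\theta|\le\chi_S.
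\end{equation}

We say that $U$ is \emph{$\eta$-sealed by $S$} if
\begin{equation}\label{seal}
|J_U(\phi,\psi)|\le4\eta\norm\phi_{\eta,S}\norm\psi_{\eta,S}\quad\text{for all }\phi,\psi\in\D.
\end{equation}
This is of interest when $S$ is only a shell around the boundary of $U$. A pair $(X,Y)$ is an \emph{$\eta$-barrier} if some $U$ with $X\subset U\subset Y$ is $\eta$-sealed by $Y\setminus X$. The property is preserved if $X$ is made smaller or $Y$ larger. A \emph{chain of $M$ $\eta$-barriers between $X$ and $Y$} consists of $\eta$-barriers $(X_j,Y_j)$ with
\[
X\subset X_1\subset Y_1\subset X_2\subset\dots\subset X_M\subset Y_M\subset Y.
\]

\begin{lemma}\label{lembase}
There is $C_0<\infty$, depending on $E$ and on the model, such that for $0<\eta\le1$ and $L\ge C_0/\eta$, almost surely every Borel set $U$ is $\eta$-sealed by $\partial_{7L}U$.
\end{lemma}

\begin{proof}
Take $L\ge1$ and $S=\partial_{7L}U$. Let $\theta$ be the convolution of $\chi_U$ with a standard mollifier supported in $B_L$. Then $|\theta-\chi_U|\le\chi_S$, $|\nabla\theta|\le C/L$, and $\nabla\theta$ is supported in $\partial_{2L}U$.

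On the lattice, $J_\theta(\phi,\psi)=\scal{\phi,[H_0,\theta]\psi}$, and $[H_0,\theta]=\chi_S[H_0,\theta]\chi_S$ has norm at most $C/L$. In the continuum, with $\Pi=-i\nabla-\mathbf A$,
\[
J_\theta(\phi,\psi)=\scal{\Pi\phi,-i(\nabla\theta)\psi}-\scal{-i(\nabla\theta)\phi,\Pi\psi}.
\]
As the potential is uniformly bounded, the standard interior estimate gives $\norm{\chi_{\partial_{2L}U}\Pi\psi}\le C(\norm{\chi_S\psi}+\norm{\chi_Sh\psi})$. Since $\eta\le1$, in both settings
\[
|J_\theta(\phi,\psi)|\le C_0L^{-1}\norm\phi_{\eta,S}\norm\psi_{\eta,S}
\]
for some $C_0\ge1$. It remains to apply \eqref{CS} to $\chi_U-\theta$.
\end{proof}

Barriers give an estimate of Combes--Thomas type. For $\zeta\in\C\setminus\R$ let
\[
q(\zeta)=\Big(1+\frac{|\im\zeta|}{2(1+|\zeta|^2)}\Big)^{-1/2}<1.
\]

\begin{lemma}\label{lemCT}
Suppose there is a chain of $M$ $\eta$-barriers between $X$ and $Y$. If $\psi\in\D$ and $\chi_Y(h-\eta\zeta)\psi=0$, then $\norm{\chi_X\psi}\le q(\zeta)^M\norm{\chi_Y\psi}$. Consequently
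\begin{equation}\label{CT}
\max\big\{\norm{\chi_X(h-\eta\zeta)^{-1}\chi_{Y^c}},\ \norm{\chi_{Y^c}(h-\eta\zeta)^{-1}\chi_X}\big\}\le\frac{q(\zeta)^M}{\eta|\im\zeta|}.
\end{equation}
\end{lemma}

\begin{proof}
Let $U$ be the sealed set of the barrier $(X_j,Y_j)$. Then
\[
2\eta|\im\zeta|\,\norm{\chi_U\psi}^2=|J_U(\psi,\psi)|\le4\eta(1+|\zeta|^2)\norm{\chi_{Y_j\setminus X_j}\psi}^2.
\]
Since $X_j\subset U$, this gives $\norm{\chi_{X_j}\psi}\le q(\zeta)\norm{\chi_{Y_j}\psi}$, and we iterate over $j$. For \eqref{CT}, take $\psi=(h-\eta\zeta)^{-1}\chi_{Y^c}f$, and then take adjoints, noting that $q(\bar\zeta)=q(\zeta)$.
\end{proof}

\section{A multiscale analysis for barriers}\label{secmsa}

Let $\gamma=10^{-d-2}$. We fix an integer $N\ge N_0$, where $N_0=N_0(d)\ge630$ satisfies $(4/5)^{N_0/30}\le\gamma$. We also fix $\eta_0\in\,]0,1]$ and an integer $L_0\ge\max\{r_u,C_0/\eta_0\}$. Given nonrandom numbers $K_1,K_2,\ldots\ge1$, put
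\[
L_n=N^nL_0,\qquad\eta_n=\eta_{n-1}/K_n.
\]
The \emph{$n$-sites} are the points of $L_n\Z^d$. All $0$-sites are \emph{good}. For $n\ge1$, an $n$-site $x$ is \emph{good} if it has the following two properties, and \emph{bad} otherwise.
\begin{itemize}
\item[(a)] Any two bad $(n-1)$-sites in $B_{5L_n}(x)$ are at distance less than $12L_{n-1}$.
\item[(b)] Every $\psi\in\D$ with $\chi_{B_{5L_n}(x)}(h-i\eta_n)\psi=0$ satisfies
\[
\norm{\chi_{B_{L_n}(x)}\psi}\le\frac\gamma{K_n}\norm{\chi_{B_{5L_n}(x)}\psi}.
\]
\end{itemize}
Property (b) is measurable, since it suffices to test it on $\psi=(h-i\eta_n)^{-1}f$ with $f$ in a countable dense set of functions vanishing in $B_{5L_n}(x)$. It involves $h$ only through $\chi_{B_{5L_n}(x)}h$. By induction, the event that an $n$-site $x$ is bad depends only on the $\omega_j$ with $j\in B_{6L_n}(x)$. By covariance its probability $p_n$ does not depend on $x$. Note that $p_n$ depends on the sequence $(K_m)$ only through $K_1,\dots,K_n$.

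The next lemma is the heart of the argument. It turns the local property (b) into a current bound along an arbitrary surface, with a constant that does not deteriorate with $n$.

\begin{lemma}\label{lemseal}
Let $U$ be a Borel set. If all $n$-sites in $\partial_{2L_n}U$ are good, then $U$ is $\eta_n$-sealed by $\partial_{7L_n}U$.
\end{lemma}

\begin{proof}
The case $n=0$ is Lemma~\ref{lembase}. Let $n\ge1$ and assume the statement for $n-1$. We write $\ell=L_{n-1}$, $\eta=\eta_n$, $K=K_n$, $S=\partial_{7L_n}U$ and $S'=\partial_{L_n}U$.

We first move the boundary of $U$ away from the bad $(n-1)$-sites. Let $Z$ be the set of such sites in $\partial_{2\ell}U$, and let
\[
U'=U\cup\bigcup_{z\in Z}B_{14\ell}(z).
\]
Both $U'\setminus U$ and $\partial_{7\ell}U'$ are contained in $\partial_{23\ell}U\subset S'$.

Suppose that $y\in\partial_{2\ell}U'$ is a bad $(n-1)$-site. Then $\dist(y,U^c)<2\ell$. Either $\dist(y,U)<2\ell$, in which case $y\in Z$, or $y$ is within $2\ell$ of one of the added cubes. In both cases $|y-z|<16\ell$ for some $z\in Z$. An $n$-site $x$ nearest to $z$ lies in $\partial_{2L_n}U$, so it is good, and $y,z\in B_{5L_n}(x)$. By (a) we get $|y-z|<12\ell$. Hence $B_{2\ell}(y)\subset U'$, contradicting $y\in\partial_{2\ell}U'$. So there is no such $y$, and by the induction hypothesis
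\begin{equation}\label{prev}
\text{$U'$ is $K\eta$-sealed by $S'$.}
\end{equation}

Next let $\psi\in\D$. We decompose it as
\[
\psi=\psi_1+\psi_2,\qquad\psi_1=(h-i\eta)^{-1}\chi_S(h-i\eta)\psi.
\]
The first part is controlled on the whole space:
\begin{equation}\label{psi1}
\norm{\psi_1}_{\eta,\R^d}=\eta^{-1}\norm{(h-i\eta)\psi_1}\le\sqrt2\,\norm\psi_{\eta,S}.
\end{equation}
The second part satisfies $\chi_S(h-i\eta)\psi_2=0$. As $x$ ranges over the $n$-sites in $\partial_{2L_n}U$, the cubes $B_{L_n}(x)$ cover $S'$. The cubes $B_{5L_n}(x)$ lie in $S$ and cover each point at most $10^d$ times. Summing the squares of the inequalities (b), and using \eqref{psi1}, we obtain
\begin{equation}\label{psi2}
\norm{\psi_2}_{\eta,S'}=\sqrt2\,\norm{\chi_{S'}\psi_2}\le\sqrt2\,10^{d/2}\frac\gamma K\norm{\chi_S\psi_2}\le\frac1{25K}\norm\psi_{\eta,S}.
\end{equation}

Decompose $\phi\in\D$ in the same way. Then
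\[
J_U(\phi,\psi)=-J_{U'\setminus U}(\phi,\psi)+J_{U'}(\phi_1,\psi_1)+J_{U'}(\phi_2,\psi_1)+J_{U'}(\phi,\psi_2).
\]
We estimate the four terms in units of $\eta\norm\phi_{\eta,S}\norm\psi_{\eta,S}$. The first is at most $1$ by \eqref{CS}. The second is at most $2$, by \eqref{CS} on the whole space and \eqref{psi1}. For the last two we use \eqref{prev}, the inequality $\norm\cdot_{K\eta,S'}\le\norm\cdot_{\eta,S'}$, and \eqref{psi1}--\eqref{psi2}. Together they contribute at most $4K(1+\sqrt2)/(25K)<1$. This proves \eqref{seal}.
\end{proof}

\begin{lemma}\label{lemchain}
If \textup{(a)} holds at the $n$-site $0$, there is a chain of at least $N/15$ $\eta_{n-1}$-barriers between $B_{L_n}$ and $B_{2L_n}$, and another between $B_{3L_n}$ and $B_{4L_n}$.
\end{lemma}

\begin{proof}
Let $\ell=L_{n-1}$ and $r\in\{L_n,3L_n\}$. Put $r_j=r+(14j-7)\ell$ for $1\le j\le\lfloor N/14\rfloor$. By (a), at most two of the sets $\partial_{2\ell}B_{r_j}$ contain a bad $(n-1)$-site. For every other $j$, Lemma~\ref{lemseal} shows that $(B_{r_j-7\ell},B_{r_j+7\ell})$ is an $\eta_{n-1}$-barrier. Finally, $\lfloor N/14\rfloor-2\ge N/15$.
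\end{proof}

We now estimate $p_n$. Define
\begin{equation}
g_n=\eta_n\norm{\chi_{B_{L_n}}(h-i\eta_n)^{-1}\chi_{A_{L_n}}},\qquad p_*=\tfrac12(10N)^{-2d},\qquad\delta(K)=\frac{\gamma p_*}{16K^2}.
\end{equation}
Unlike (b), the quantity $g_n$ depends on the potential in the whole space. Below, (a) and (b) refer to the $n$-site $0$.

\begin{lemma}\label{lemstep}
Suppose $p_{n-1}\le p_*$. Then:
\begin{itemize}
\item[\textup{(i)}] Property \textup{(a)} fails with probability at most $p_{n-1}/2$.
\item[\textup{(ii)}] If $K_n=1$, then $p_n\le p_{n-1}/2$.
\item[\textup{(iii)}] If $\P\{\textup{(a)}\text{ holds and }g_n>\gamma/(8K_n^2)\}\le p_*/2$, then $p_n\le p_*$. In particular this is so if $\E\,g_n\le\delta(K_n)$.
\end{itemize}
\end{lemma}

\begin{proof}
There are at most $(10N)^d$ $(n-1)$-sites in $B_{5L_n}$. Two of them at distance at least $12L_{n-1}$ are bad independently. So (a) fails with probability at most $(10N)^{2d}p_{n-1}^2\le p_{n-1}/2$, which is (i).

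Assume now that (a) holds, and let $\psi$ be as in (b). If $K_n=1$, Lemmas~\ref{lemCT} and~\ref{lemchain} give (b), because $q(i)^{N/15}=(4/5)^{N/30}\le\gamma$. This proves (ii).

For general $K_n$, Lemma~\ref{lemchain} provides a set $U$ with $B_{3L_n}\subset U\subset B_{4L_n}$ that is $\eta_{n-1}$-sealed by $A=A_{L_n}$. Let $f=\chi_{B_{L_n}}\psi$ and $\phi=(h+i\eta_n)^{-1}f$. Since $h\psi=i\eta_n\psi$ in $U$,
\[
\norm f^2=\scal{(h+i\eta_n)\phi,\chi_U\psi}=J_U(\phi,\psi).
\]
In $A$ we have $h\phi=-i\eta_n\phi$ and $h\psi=i\eta_n\psi$, and $\eta_n\le\eta_{n-1}$. Therefore
\[
\norm f^2\le8\eta_{n-1}\norm{\chi_A\phi}\norm{\chi_A\psi}\le8K_ng_n\norm f\norm{\chi_A\psi}.
\]
Thus (b) holds if $g_n\le\gamma/(8K_n^2)$. Together with (i) and Markov's inequality, this proves (iii).
\end{proof}

\begin{lemma}\label{lemcont}
Suppose $p_n\le p_*$, and let $k\ge1$. Outside an event of probability at most $2^{-k}$, the pair $(B_{3L_{n+k}},B_{4L_{n+k}})$ is an $\eta_n$-barrier.
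\end{lemma}

\begin{proof}
The statement does not involve $K_m$ for $m>n$, so we may set these equal to $1$. By Lemma~\ref{lemstep}(i) and (ii), property (a) then fails at the $(n+k)$-site $0$ with probability at most $2^{-k}p_*$. Apply Lemma~\ref{lemchain}.
\end{proof}

\begin{proposition}\label{propcrit}
If $p_n\le p_*$ for all $n$, and $\liminf_{n\to\infty}\eta_nL_n^{6d+3}=0$, then $E\in\CL$.
\end{proposition}

\begin{proof}
Fix $k\ge1$, take $n$ large, and let $\ell=L_{n+k}$. Choose an allowed side length $L\in[9\ell,18\ell]$. Then $\Lambda_{L/3}\subset B_{3\ell}$, and $B_{4\ell}$ is at distance at least $\ell/2$ from the boundary of $\Lambda_L$. By Lemma~\ref{lemcont} and \eqref{wegner}, the following holds with probability at least $1-2^{-k}-C_E/L$. The pair $(B_{3\ell},B_{4\ell})$ is an $\eta_n$-barrier, with sealed set $U$, and $R=(H_{\omega,L}-E)^{-1}$ exists and has norm at most $L^{2d+1}$.

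Let $f=\chi_{\Lambda_{L/3}}f$ and $f'=\Gamma_Lf'$ be unit vectors. Multiply $Rf$ and $Rf'$ by a smooth cutoff function that equals $1$ in $B_{4\ell+2}$ and vanishes outside $B_{4\ell+3}$. We obtain $\phi,\psi\in\D$ with $h\phi=f$ and $h\psi=0$ in $B_{4\ell}$. Hence
\[
|\scal{f,Rf'}|=|J_U(\phi,\psi)|\le4\eta_n\norm{\chi_{A_\ell}\phi}\norm{\chi_{A_\ell}\psi}\le4\eta_nL^{4d+2}.
\]
Since $L\le18N^kL_n$, the right side is at most $L^{-2d-1}$ for infinitely many $n$. As $k$ is arbitrary, (MSA) applies.
\end{proof}

\section{The Fermi projection at a single energy}\label{secsingle}

In this section we prove Theorem~\ref{thmsingle}. We write $P=P_\omega^{(E)}$ and fix $\kappa$ with $d/\beta<\kappa<2$.

There are two ways to lower the resolution at a scale where $F_E(L_n)$ is small. The first is always available and gains the factor $N^\kappa$. It uses the fact that $0$ is at the edge of the spectrum of $h$ on both $\operatorname{Ran}P$ and $\operatorname{Ran}(1-P)$.

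\begin{lemma}\label{lemedge}
There is $N_1=N_1(d,\kappa)\ge N_0$ such that for $N\ge N_1$ there is $\eps_1=\eps_1(d,\kappa,N)>0$ with the following property. If $p_{n-1}\le p_*$, $F_E(L_n)\le\eps_1$ and $K_n=N^\kappa$, then $p_n\le p_*$.
\end{lemma}

\begin{proof}
Let $a=N^{-\kappa}$, which we may assume is at most $1/4$. With $\hat h=h/\eta_{n-1}$ we have
\[
\eta_n(h-i\eta_n)^{-1}=a(\hat h-ia)^{-1}.
\]
Let $T_D$ be the Chebyshev polynomial of degree $D=\lceil N^{(2+\kappa)/4}\rceil$, and define
\[
c_\pm(t)=T_D\Big(1\mp\frac{4t}{1+t^2}\Big),\qquad f_\pm(t)=\frac a{t-ia}\Big(1-\frac{c_\pm(t)}{c_\pm(ia)}\Big).
\]

We have $|c_\pm(t)|\le1$ for $\pm t\ge0$. At $t=ia$ the argument of $T_D$ is $w=1\mp ib$, with $b=4a/(1-a^2)$. Write $w=\cosh\xi$ with $s=\operatorname{Re}\xi>0$. Then
\[
\cosh s=\tfrac12(|w-1|+|w+1|)\ge1+2a,
\]
so $s\ge\sqrt a$. It follows that
\[
|c_\pm(ia)|=|\cosh D\xi|\ge\sinh(D\sqrt a)\ge\sinh N^{(2-\kappa)/4}\ge1.
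\]
By the spectral theorem,
\begin{equation}\label{approx}
\norm{a(\hat h-ia)^{-1}-f_+(\hat h)(1-P)-f_-(\hat h)P}\le\big(\sinh N^{(2-\kappa)/4}\big)^{-1}.
\end{equation}

The rational functions $f_\pm$ vanish at infinity and have poles only at $i$ and $-i$. Let $\mathcal C$ be the union of the positively oriented circles of radius $1/2$ around these two points. Then
\[
f_\pm(\hat h)=\frac1{2\pi i}\oint_{\mathcal C}f_\pm(\zeta)(\hat h-\zeta)^{-1}\di\zeta.
\]
For $\zeta\in\mathcal C$ we have $|1\mp4\zeta/(1+\zeta^2)|\le9$. Since $|T_D(w)|\le(2|w|+1)^D$, we get $|f_\pm(\zeta)|\le2\cdot19^D$. Also $|\im\zeta|\ge1/2$ and $q(\zeta)^2\le13/14$. Therefore $\norm{f_\pm(\hat h)}\le4\cdot19^D$. If (a) holds at the $n$-site $0$, Lemmas~\ref{lemCT} and~\ref{lemchain} give
\[
\norm{\chi_{B_{L_n}}f_\pm(\hat h)\chi_{B_{2L_n}^c}}\le4\cdot19^D(13/14)^{N/30}.
\]

In \eqref{approx}, insert $1=\chi_{B_{2L_n}}+\chi_{B_{2L_n}^c}$ between $f_\pm(\hat h)$ and the projections. Since $\chi_{B_{2L_n}}\chi_{A_{L_n}}=0$, we find that (a) implies
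\[
g_n\le\big(\sinh N^{(2-\kappa)/4}\big)^{-1}+8\cdot19^D(13/14)^{N/30}+8\cdot19^D\norm{\chi_{B_{2L_n}}P\chi_{A_{L_n}}}.
\]
Because $\kappa<2$ we have $D=o(N)$, and the first two terms decay faster than any power of $N$. Choose $N_1$ so that their sum is at most $\gamma/(16N^{2\kappa})$ for $N\ge N_1$. Let $\eps_1=\gamma p_*/(256\cdot19^DN^{2\kappa})$. By Markov's inequality, the third term exceeds $\gamma/(16N^{2\kappa})$ with probability at most $p_*/2$. The claim follows from Lemma~\ref{lemstep}(iii).
\end{proof}

The second way gains an arbitrary constant factor, once the resolution is fine enough. It starts from the identity
\begin{equation}\label{rep}
(h-i\eta)^{-1}=\int_\R P_\omega^{(E+t)}\,\frac{\di t}{(t-i\eta)^2},
\end{equation}
which follows from the spectral theorem. Our hypothesis concerns only $t=0$, so we replace the shift of the energy by a shift of the potential in a large box.

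\begin{lemma}\label{lemshift}
Assume \textup{(R)}, let $K\ge1$, and put $\eps_2=\delta(K)/(4\pi)$. There is $\tau>0$, independent of $n$, with the following property. If
\[
p_{n-1}\le p_*,\qquad F_E(L_n)\le\eps_2,\qquad\eta_{n-1}^\beta L_n^d\le\tau,\qquad K_n=K,
\]
then $p_n\le p_*$.
\end{lemma}

\begin{proof}
We write $\eta=\eta_n$, $L=L_n$ and $\delta=\delta(K)$. By Lemma~\ref{lemstep}(iii) it suffices to show that $\E\,g_n\le\delta$. Let $m\ge5$ be a constant to be chosen, and set
\[
W=\sum_{j\in\Z^d\cap B_{mL}}u(\cdot-j),\qquad Y=B_{(m-1)L},\qquad\chi=\chi_{B_{4L}}.
\]
By (R), $0\le W\le1$ and $W=1$ in $Y$. Define
\[
Q_t=\chi_{]-\infty,0]}(h-tW),\qquad\widetilde G=\int_\R Q_t\,\frac{\di t}{(t-i\eta)^2}.
\]

\emph{Step 1: a formula for $\widetilde G$.} For $y>0$ let $G_y=(h-i\eta W-iy)^{-1}$. For $\psi=G_yf$ we have $\scal{\psi,(\eta W+y)\psi}\le|\scal{\psi,f}|$. The operator $\eta W+y$ is bounded below by $y$ and by $(\eta+y)W$. Applying this, and the same argument for $G_y^*$, we get
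\begin{equation}\label{diss}
\norm{W^{\frac12}G_yW^{\frac12}}\le\frac1{\eta+y},\qquad\norm{G_yW^{\frac12}},\ \norm{W^{\frac12}G_y}\le\frac1{\sqrt{y(\eta+y)}}.
\end{equation}
We claim that
\begin{equation}\label{formula}
\chi\widetilde G\chi=-i\int_0^\infty\chi G_yWG_y\chi\di y.
\end{equation}
The integral converges in norm, by \eqref{diss} and $\chi=W^{1/2}\chi$.

For distinct values of $t$ the spaces $W^{1/2}\ker(h-tW)$ are mutually orthogonal, so only countably many of them are nonzero. Hence $\chi Q_t\chi=\frac12\chi(1-\sgn(h-tW))\chi$ for almost every $t$. The constant term does not contribute to $\widetilde G$, since $\int(t-i\eta)^{-2}\di t=0$. Moreover
\[
-\tfrac12\sgn(h-tW)=-\lim_{r\to\infty}\frac1{2\pi}\int_{1/r}^{r}\big[(h-tW-iy)^{-1}+(h-tW+iy)^{-1}\big]\di y,
\]
where the convergence is strong and the approximants have norm at most $1/2$.

We may therefore integrate over $t$ first, at fixed $y$. The first resolvent is bounded and analytic for $\im t\ge0$, and its integral against $(t-i\eta)^{-2}$ is $2\pi i\,G_yWG_y$. The second is bounded and analytic for $\im t\le0$, and its integral vanishes. This proves \eqref{formula}.

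\emph{Step 2: comparison with the resolvent.} Let $G_y^0=(h-i\eta-iy)^{-1}$, so that $(h-i\eta)^{-1}=-i\int_0^\infty(G_y^0)^2\di y$. Put
\[
\sigma(s)=\eta(1+s)\max\big\{\norm{\chi G^0_{\eta s}\chi_{Y^c}},\ \norm{\chi_{Y^c}G^0_{\eta s}\chi}\big\}\le1.
\]
The function $1-W$ is supported in $Y^c$, and
\begin{gather*}
G_y-G_y^0=-i\eta\,G_y^0(1-W)G_y=-i\eta\,G_y(1-W)G_y^0,\\
G_yWG_y-(G_y^0)^2=(G_y-G_y^0)WG_y+G_y^0W(G_y-G_y^0)-G_y^0(1-W)G_y^0.
\end{gather*}
Multiply the last identity by $\chi$ on both sides. By \eqref{diss}, each of the first two terms has norm at most $\sigma(y/\eta)\,\eta\,y^{-1/2}(\eta+y)^{-5/2}$. The third has norm at most $\sigma(y/\eta)(\eta+y)^{-2}$. Hence
\begin{equation}\label{compare}
\eta\norm{\chi\big(\widetilde G-(h-i\eta)^{-1}\big)\chi}\le\int_0^\infty\sigma(s)\,w(s)\di s,
\end{equation}
where $w(s)=2s^{-1/2}(1+s)^{-5/2}+(1+s)^{-2}$ is integrable.

Choose integers $k_0,M\ge1$, depending only on $K$ and $\delta$, such that
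\[
2^{-k_0}\int_0^\infty w(s)\di s\le\frac\delta4,\qquad\int_0^\infty q\Big(\frac{i(1+s)}K\Big)^Mw(s)\di s\le\frac\delta4.
\]
The second choice is possible by dominated convergence. Set $m=4N^{k_0+M}$.

Apply Lemma~\ref{lemcont} at level $n-1$, with $k=k_0+1,\dots,k_0+M$. Outside an event of probability at most $2^{-k_0}$, there is a chain of $M$ $\eta_{n-1}$-barriers between $B_{4L}$ and $Y$. When this chain exists, $\sigma(s)\le q(i(1+s)/K)^M$ by \eqref{CT}. So the left side of \eqref{compare} has expectation at most $\delta/2$.

\emph{Step 3: the cost of the shift.} The operator $Q_t$ is the Fermi projection at energy $E$ for the configuration obtained from $\omega$ by subtracting $t$ from at most $(2mL)^d$ coordinates. Total variation distance is bounded by Hellinger distance, and the square of the latter is subadditive over independent coordinates. Thus \eqref{hell} gives
\[
\E\norm{\chi_{B_{2L}}Q_t\chi_{A_L}}\le F_E(L)+\min\big\{1,\big(C_\rho(2mL)^d|t|^\beta\big)^{1/2}\big\}.
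\]
Substituting $t=\eta s$ and using $\eta^\beta L^d\le\tau$, we get
\[
\eta\,\E\norm{\chi_{B_L}\widetilde G\chi_{A_L}}\le\pi\eps_2+\int_\R\min\big\{1,\big(C_\rho(2m)^d\tau|s|^\beta\big)^{1/2}\big\}\frac{\di s}{1+s^2}.
\]
The first term equals $\delta/4$, and the second is at most $\delta/4$ if $\tau$ is small enough. Together with Step 2 this gives $\E\,g_n\le\delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmsingle}]
If $E\in\CL$, then (i) holds by (DFP). We must prove \eqref{lower} for $E\notin\CL$.

Take $N=N_1$, $\eta_0=1$ and $K=N^{12d+8}$. Let $\eps_1$, $\eps_2$ and $\tau$ be given by Lemmas~\ref{lemedge} and~\ref{lemshift}. Then $\eps=\min\{\eps_1,\eps_2\}$ depends only on $d$ and $\beta$. Define recursively
\[
K_n=\begin{cases}
1&\text{if }F_E(L_n)>\eps,\\
N^\kappa&\text{if }F_E(L_n)\le\eps\text{ and }\eta_{n-1}^\beta L_n^d>\tau,\\
K&\text{if }F_E(L_n)\le\eps\text{ and }\eta_{n-1}^\beta L_n^d\le\tau.
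\end{cases}
\]
Since $p_0=0$, Lemmas~\ref{lemstep}(ii), \ref{lemedge} and~\ref{lemshift} show that $p_n\le p_*$ for all $n$.

Let $a_n$, $b_n$ and $c_n$ count the steps of the first, second and third kind among $1,\dots,n$. If $b_n>0$, let $k\le n$ be the last step of the second kind. At least $k-1-a_n$ of the earlier steps divide the resolution by $N^\kappa$ or more. Hence
\[
\tau<\eta_{k-1}^\beta L_k^d\le L_0^d\,N^{dk-\beta\kappa(k-1-a_n)}.
\]
Since $\beta\kappa>d$, it follows that
\[
b_n\le k\le\lambda a_n+C,\qquad\lambda=\frac{\beta\kappa}{\beta\kappa-d},
\]
with $C\ge0$ independent of $n$. In all cases, then, $c_n\ge n-(1+\lambda)a_n-C$.

Put $\alpha=1/(2+2\lambda)$, and suppose that $a_n\le\alpha n$ for infinitely many $n$. For these $n$ we have $c_n\ge n/2-C$, and so
\[
\eta_nL_n^{6d+3}\le K^{-c_n}L_n^{6d+3}\le C'N^{-n}.
\]
Proposition~\ref{propcrit} then gives $E\in\CL$, contrary to our assumption. We conclude that
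\[
\#\{1\le k\le n:F_E(L_k)>\eps\}>\alpha n\quad\text{for all large }n.
\]
This proves the first inequality in \eqref{lower}. The intervals $[L_k,6L_k]$ are disjoint, so \eqref{FM} yields $\M_E(6L_n)\ge5^{-d}\eps^2\alpha n$ for large $n$. As $\M_E$ is nondecreasing, the second inequality follows with $c=5^{-d}\eps^2\alpha/\log N$.

The last assertion of the theorem follows from \eqref{dfp}, \eqref{FM} and \eqref{lower}.
\end{proof}

\begin{proof}[Proof of Corollaries~\ref{corBES} and~\ref{corLandau}]
For $d=2$, condition \eqref{BES} says that $\M_E(\infty)<\infty$. So Corollary~\ref{corBES} follows from Theorem~\ref{thmsingle}.

For random Landau Hamiltonians we may take $\I=\R$, and $\CL$ is the region of dynamical localization of \cite{GKS}. The Hall conductance is locally constant in this region \cite[Section~3]{GKS}. Dynamical mobility edges lie outside it by definition. When the bands are disjoint, each band contains an energy outside it \cite[Theorem~2.2]{GKS}. Corollary~\ref{corLandau} now follows from Theorem~\ref{thmsingle}.
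\end{proof}

\section{The Fermi projection at almost every energy}\label{secall}

\begin{proof}[Proof of Theorem~\ref{thmall}]
Take $N=N_0$, $K=N^{6d+4}$ and $\eps_d=\delta(K)/(2\pi)$. These depend only on $d$. For $\ell\in\N$ define the measurable set
\[
\mathcal E_\ell=\{E'\in\R:F_{E'}(L)\le\eps_d\text{ for all integers }L\ge\ell\}.
\]
We claim that every Lebesgue density point $E\in\I$ of $\mathcal E_\ell$ belongs to $\CL$.

At such a point the Poisson integral of the characteristic function of $\R\setminus\mathcal E_\ell$ tends to zero. We can therefore choose $\eta_0\in\,]0,1]$ such that
\[
\int_{\{t:\,E+t\notin\mathcal E_\ell\}}\frac{\eta\di t}{t^2+\eta^2}\le\frac{\delta(K)}2\quad\text{for all }0<\eta\le\eta_0.
\]
Choose an integer $L_0\ge\max\{\ell,r_u,C_0/\eta_0\}$, and let $K_n=K$ for all $n$. By \eqref{rep} and the bound $F_{E'}\le1$,
\[
\E\,g_n\le\int_\R F_{E+t}(L_n)\,\frac{\eta_n\di t}{t^2+\eta_n^2}\le\pi\eps_d+\frac{\delta(K)}2=\delta(K).
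\]
By Lemma~\ref{lemstep}(iii) and induction, $p_n\le p_*$ for all $n$. Since $\eta_nL_n^{6d+3}=\eta_0L_0^{6d+3}N^{-n}$, the claim follows from Proposition~\ref{propcrit}.

Under the hypothesis of (i), the interval $I$ is contained in some $\mathcal E_\ell$, and each of its points is a density point. This proves (i).

Every energy with $\limsup_LF_E(L)<\eps_d$ lies in some $\mathcal E_\ell$, and almost every point of $\mathcal E_\ell$ is a density point. This proves (ii).

Finally, $\M_E(\infty)<\infty$ implies $F_E(L)\to0$ by \eqref{FM}. Hence (ii) and (DFP) give \eqref{main} for almost every $E\in\I$.
\end{proof}

\end{document}
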